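\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\qq}{\mathbf{Q}}
\newcommand{\nn}{\mathbf{N}}
\newcommand{\ff}{\mathbf{F}}
\newcommand{\Ring}{\mathsf{Ring}}
\newcommand{\catC}{\mathsf{C}}
\newcommand{\catD}{\mathsf{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}{\otimes}

\numberwithin{equation}{subsection}
\newtheorem*{thm*}{Theorem}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\begin{document}

\title{Amplifications as rings of operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borger and Wieland proved that imposing congruences on the torsion-free
rings over a plethory produces a new plethory, the amplification, and
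that the Witt vectors arise in this way. We give a short, self-contained
proof. The amplification is the ring of all operations that can be
written down on the rings in question. It is the free such ring on one
generator, and it is a plethory because these rings are closed under
tensor products. Composition products, free plethories, and plethystic
ideals play no part.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative ring with no $p$-torsion, where $p$ is prime,
and let $F$ be an endomorphism of $R$ lifting the Frobenius map of
$R/pR$. The congruence gives $R$ a further operation,
\[
r\longmapsto \frac{F(r)-r^p}{p}.
\]
By combining this operation with sums and products in all possible ways,
we get a ring of operations. Joyal~\cite{Joyal} found that this ring
represents the functor of $p$-typical Witt vectors. One can ask how much
of the resulting structure depends on the particular congruence.

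Borger and Wieland~\cite{BW} gave an answer in terms of
\emph{plethories}, the rings of operations introduced under another name
by Tall and Wraith~\cite{TW}. (See also~\cite{BH} and, for a derived
version,~\cite{AHKN}.) Fix a nonzero ideal $\m$ of a Dedekind domain
$\sO$ and a surjection from an $\sO$-plethory $P$ to an $\sO/\m$-plethory
$Q$. Call an $\m$-torsion-free $P$-ring $R$ a \emph{deformation} if its
$P$-action induces a $Q$-action on $R/\m R$. Their main theorem, the
amplification theorem \cite[7.1]{BW}, is as follows.

\begin{thm*}
The deformations are exactly the $\m$-torsion-free rings over a certain
$\m$-torsion-free plethory $P'$ under $P$. This plethory is initial among
the plethories under $P$ that are themselves deformations.
\end{thm*}

The precise statement is~\ref{thm-main}. The proof in~\cite{BW}, which is
the only one we know in this generality, builds $P'$ by generators and
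relations as a plethory. It puts a biring structure on a blow-up algebra
of $P$ (7.6 there), forms the free plethory on that biring (2.1), takes
two coequalizers of birings (6.6, 6.7), and removes the torsion by an
infinite sequence of further quotients (7.4, 7.5). To know that these
quotients are plethories, it uses a theory of one-sided and two-sided
ideals (sections 5 and 6).

The purpose of this paper is to show that all these steps can be omitted.
We construct $P'$ only as a $P$-ring, and the argument comes down to three
observations.
\begin{enumerate}
\item Deformations are closed under finite tensor products.
\item The operations that can be written down on deformations form the
free deformation on one generator.
\item In a category of rings whose finite coproducts are tensor products,
a free object on one generator is a plethory.
\end{enumerate}
Nothing is taken from~\cite{BW} except definitions, and the assumption in
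\cite[7.1]{BW} that $P$ is $\m$-torsion-free is not needed.

The ingredients have a history. The construction in (2) is Birkhoff's
construction of free algebras~\cite{Birkhoff}. The principle behind (3)
belongs to the theory of representable functors of Freyd~\cite{Freyd} and
Tall--Wraith~\cite{TW}. Forms of it are used by Stacey and
Whitehouse~\cite{SW} for cohomology operations and by
Elliott~\cite{Elliott} for integer-valued polynomials. The closest earlier
work is Borger's treatment of commuting Frobenius lifts
\cite[\S1]{Borger}. He constructs the Witt ring of a torsion-free ring
inside the ring of ghost vectors, proves that this functor is
representable, and extends it to all rings using the closure of
torsion-free rings under tensor products. We borrow that last idea. Our
contribution is to start from the free object, which exists for trivial
reasons for every $P$ and $Q$, and to reduce all the remaining
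verifications to a single lemma,~\ref{lemma-test}.

In section one, we recall the definitions and prove (3). In section two,
we prove (1), (2), and the theorem. The last two sections are complements,
on which the proof does not depend. Section three deduces the
reconstruction theorem of~\cite{BW} from (3), and section four returns to
the Witt vectors.

\section*{Conventions}

Rings are commutative and unital. We work over a base ring $\sO$, which is
arbitrary in sections one and three. An \emph{$\sO$-ring} is a commutative
$\sO$-algebra, $\Ring_\sO$ is the category of these, and a
\emph{homomorphism} is a morphism in it. Tensor products are over $\sO$.
Finite coproducts include the empty one. Maps are composed by
juxtaposition, the symbol $\circ$ being reserved for plethories. Numbered
references to~\cite{BW} follow the arXiv version.

\section{Plethories and free objects}

\subsection{}\label{sbsc-def}
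\emph{Definitions} \cite[1.8--1.10]{BW}.
An \emph{$\sO$-plethory} is an $\sO$-ring $P$, together with a lift of
$W=W_P=\Ring_\sO(P,-)$ to an endofunctor of $\Ring_\sO$ and a comonad
structure $(\ep,\delta)$ on that lift. A \emph{$P$-ring} is a coalgebra
$\rho_R\colon R\to W(R)$ for the comonad. We write $\Ring_P$ for the
category of $P$-rings.

Let us put this in terms of elements. Suppose only the lift is given. By
Yoneda's lemma, natural maps of sets $\ep\colon W(A)\to A$ and
$\delta\colon W(A)\to W(W(A))$ correspond to an element $e\in P$ and a
homomorphism $\rho_P\colon P\to W(P)$, by the formulas
\begin{equation}\label{equ-yoneda}
\ep(x)=x(e),\qquad \delta(x)=W(x)\rho_P .
\end{equation}
For any homomorphism $\rho_R\colon R\to W(R)$, including $\rho_P$, write
$\alpha\circ r=\rho_R(r)(\alpha)$. If we evaluate $\delta(\rho_R(r))$ and
$W(\rho_R)(\rho_R(r))$ at $\beta\in P$ and then at $\alpha\in P$, we get
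$(\alpha\circ\beta)\circ r$ and $\alpha\circ(\beta\circ r)$. So the
coalgebra axioms
\begin{equation}\label{equ-coalg}
\ep\rho_R=\id,\qquad \delta\rho_R=W(\rho_R)\rho_R
\end{equation}
are equivalent, as equations between maps of sets, to the identities
$e\circ r=r$ and $(\alpha\circ\beta)\circ r=\alpha\circ(\beta\circ r)$.
The comonad axioms can be tested at $x=\id_P$, where they become
$\rho_P(e)=\id_P$ and the case $R=P$ of (\ref{equ-coalg}). Thus $e$ and
$\rho_P$ define a plethory if and only if $(P,\circ,e)$ is a monoid and
the maps (\ref{equ-yoneda}) are homomorphisms. A map of $P$-rings is a
homomorphism that is equivariant for this monoid.

A \emph{map of plethories} $j\colon P\to T$ is a homomorphism which is a
map of monoids and for which every $j^*\colon W_T(A)\to W_P(A)$ is a
homomorphism. Given such a map, we call $T$ a \emph{$P$-plethory}, and we
regard $T$-rings as $P$-rings by restriction.

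\subsection{}\label{sbsc-basic}
\emph{Elementary properties.}
Let $R$ be a $P$-ring and $r\in R$. The monoid identities show that
$\rho_R(r)\colon P\to R$ is the unique map of $P$-rings sending $e$ to
$r$. Since $W_P$ preserves products and injections, a product of $P$-rings
is a $P$-ring, and so is any sub-$\sO$-ring of a $P$-ring that is stable
under the action.

As with coalgebras for any comonad, colimits of $P$-rings are created in
$\Ring_\sO$. In particular, $\sO$ is the initial $P$-ring, and the
coproduct of $R$ and $S$ is $R\tn S$ with the unique action making the
maps from $R$ and $S$ equivariant. By this uniqueness, restriction along a
map of plethories commutes with $\tn$.

\begin{lemma}\label{lemma-test}
Let $T$ be an $\sO$-ring, let $W$ be a lift of $\Ring_\sO(T,-)$ to an
endofunctor of $\Ring_\sO$, and put $R=T\tn T$. Let
$\rho\colon R\to W(R)$ be a homomorphism whose image contains the two
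canonical maps $i_1,i_2\colon T\to R$. Let $V$ be any endofunctor of
$\Ring_\sO$, and let $\eta_A\colon W(A)\to V(A)$ be maps of sets, natural
in $A$. If $\eta_R\rho$ is a homomorphism, then so is every $\eta_A$.
\end{lemma}

\begin{proof}
Given $x,y\in W(A)$, let $g\colon R\to A$ be the homomorphism with
$gi_1=x$ and $gi_2=y$. Then $h=W(g)\rho$ is a homomorphism whose image
contains $x$ and $y$, and $\eta_Ah=V(g)\eta_R\rho$ is also a homomorphism.
Therefore $\eta_A$ respects the sum and the product of $x$ and $y$, as
well as the constants from $\sO$.
\end{proof}

\begin{cor}\label{cor-maps}
Let $P$ and $T$ be $\sO$-plethories, and let $j\colon P\to T$ be a
homomorphism. If $(\alpha,r)\mapsto j(\alpha)\circ r$ is a $P$-ring
structure on $T\tn T$, then $j$ is a map of plethories.
\end{cor}

\begin{proof}
Let $\rho$ be the structure map of the $T$-ring $T\tn T$. We have
$\rho(e\tn1)=i_1$ and $\rho(1\tn e)=i_2$, and $j^*\rho$ is a homomorphism
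by hypothesis. So every $j^*$ is a homomorphism, by~\ref{lemma-test}. The
hypothesis also gives
\[
j(e)\circ r=e\circ r,\qquad
j(\alpha\circ\beta)\circ r=\big(j(\alpha)\circ j(\beta)\big)\circ r .
\]
Take $r=e\tn1$. The map $\rho(r)=i_1$ is injective, being split by
multiplication, and so $j$ is a map of monoids.
\end{proof}

\subsection{}
Let $U\colon\catC\to\Ring_\sO$ be a functor. We say that an object $T$ of
$\catC$ is \emph{free on $e\in U(T)$} if, for every object $R$ and every
$r\in U(R)$, there is a unique morphism $\ev_r\colon T\to R$ taking $e$ to
$r$. We drop $U$ from the notation when this is harmless.

\begin{prop}\label{prop-free}
Suppose that $\catC$ has finite coproducts, that $U$ preserves them, and
that $T$ is free on $e$. Then $T$ has an $\sO$-plethory structure with
unit $e$, and $U$ lifts to a functor $\catC\to\Ring_T$. The composition
law and the actions are both given by $\alpha\circ r=\ev_r(\alpha)$.
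\end{prop}

\begin{proof}
Since $T$ represents a functor with values in $\sO$-rings, it is an
$\sO$-ring object in $\catC^{\mathrm{op}}$. Since $U$ preserves finite
coproducts, $U(T)$ is an $\sO$-ring object in $\Ring_\sO^{\mathrm{op}}$.
This lifts $W=\Ring_\sO(T,-)$ to an endofunctor. For $R\in\catC$, the map
\[
\rho_R\colon R=\catC(T,R)\longrightarrow W(R),\qquad r\longmapsto\ev_r,
\]
is a homomorphism, because the operations on the two sides come from the
same co-operations on $T$.

For any morphism $g\colon R\to S$ of $\catC$, freeness gives
$g\,\ev_r=\ev_{g(r)}$, that is, $g(\alpha\circ r)=\alpha\circ g(r)$.
Applying this to the morphism $\ev_r$ itself, we get
$(\alpha\circ\beta)\circ r=\alpha\circ(\beta\circ r)$. Also $e\circ r=r$
and $\ev_e=\id$. So $T$ is a monoid, it acts on every object, and all
morphisms are equivariant.

Define $\ep$ and $\delta$ by (\ref{equ-yoneda}). It remains to show they
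are homomorphisms. The identities just proved give (\ref{equ-coalg}),
which shows that $\ep\rho_R$ and $\delta\rho_R$ are homomorphisms for
every $R\in\catC$. Take $R$ to be the coproduct of two copies of $T$, so
that $i_1=\rho_R(e\tn1)$ and $i_2=\rho_R(1\tn e)$, and
apply~\ref{lemma-test} with $V=\id$ and with $V=WW$.
\end{proof}

\section{Amplifications}

In this section, $\sO$ is a Dedekind domain, $\m$ is a nonzero ideal, and
$k=\sO/\m$. A module is \emph{$\m$-torsion-free} if $\m$ kills none of its
nonzero elements. (For $\m=0$, no plethory would have this property.) It
is equivalent to ask that the module be flat at each prime dividing $\m$,
and so the property passes to tensor products.

Let $f\colon P\to Q$ be a surjective map from an $\sO$-plethory to a
$k$-plethory. This means that $f$ is a surjective homomorphism and a map
of monoids, and that $f^*\colon W_Q(A)\to W_P(A)$ is a homomorphism for
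every $k$-ring $A$. Put $I=\ker f$. Then $f^*$ identifies $W_Q(A)$ with
the set of homomorphisms $P\to A$ that kill $I$, and this set is therefore
a sub-$\sO$-ring of $W_P(A)$.

For an $\sO$-ring $R$, write $r\mapsto\bar r$ for the map to
$\bar R=R/\m R$. An $\m$-torsion-free $P$-ring $R$ is a
\emph{$P$-deformation of a $Q$-ring}, or just a \emph{deformation}, if
$\bar R$ has a $Q$-ring structure such that
$f(\alpha)\circ\bar r=\overline{\alpha\circ r}$. The deformations form a
full subcategory $\catD$ of $\Ring_P$.

\begin{thm}[{\cite[7.1]{BW}}]\label{thm-main}
There is an $\m$-torsion-free $P$-plethory $P'$ with the following
properties.
\begin{enumerate}
\item Restriction is an isomorphism from the category of
$\m$-torsion-free $P'$-rings to $\catD$. In particular, $P'$ is a
deformation.
\item If a $P$-plethory $P''$ is a deformation, then exactly one map of
$P$-rings $P'\to P''$ is compatible with the maps from $P$, and it is a
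map of plethories.
\end{enumerate}
\end{thm}

These properties determine $P'$ up to unique isomorphism, so $P'$ is the
\emph{amplification of $P$ along $Q$} of~\cite{BW}.

\begin{cor}[{compare \cite[7.2]{BW}}]\label{cor-main}
Suppose $P''$ is a $P$-plethory for which restriction is an equivalence
from $\m$-torsion-free $P''$-rings to $\catD$. Then there is a unique map
of $P$-plethories $P''\to P'$, and it exhibits $P'$ as the largest
$\m$-torsion-free quotient of the $P''$-ring $P''$.
\end{cor}

The proofs are in~\ref{pf-main} and~\ref{pf-cor}.

\begin{lemma}\label{lemma-tensor}
An $\m$-torsion-free $P$-ring $R$ is a deformation if and only if
$I\circ R\subseteq\m R$. The category $\catD$ contains $\sO$ and is closed
under $\tn$.
\end{lemma}

\begin{proof}
For any $P$-ring $R$, the set $R_0=\{r\in R\mid I\circ r\subseteq\m R\}$
is the preimage of $W_Q(\bar R)$ under the homomorphism
$R\to W_P(R)\to W_P(\bar R)$. Hence it is a sub-$\sO$-ring.

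If $R$ is a deformation, then clearly $R_0=R$. Conversely, if $R_0=R$, we
have a homomorphism $R\to W_Q(\bar R)$. It factors through $\bar R$
because its target is a $k$-ring. The resulting operation satisfies
$f(\alpha)\circ\bar r=\overline{\alpha\circ r}$, and it is a monoid action
because $f$ is a surjective map of monoids.

Finally, $\sO$ has no proper sub-$\sO$-rings; and if $R,S\in\catD$, then
$R\tn S$ is generated by the images of $R$ and $S$, which lie in
$(R\tn S)_0$. Both $\sO$ and $R\tn S$ are $\m$-torsion-free, and so both
are deformations.
\end{proof}

\subsection{}\label{sbsc-operations}
\emph{The ring $P'$.}
Let $R$ be a deformation, and take $r\in R$, $\gamma\in I$, and $c$ in the
fractional ideal $\m^{-1}$. There is a unique element
$d_{c,\gamma}(r)\in R$ such that
\begin{equation}\label{equ-divided}
a\,d_{c,\gamma}(r)=(ac)(\gamma\circ r)\quad\text{for all }a\in\m .
\end{equation}
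Indeed, if $\gamma\circ r=\sum b_is_i$ with $b_i\in\m$ and $s_i\in R$, then
$\sum(cb_i)s_i$ is such an element, and it is the only one because $R$ is
$\m$-torsion-free. By the \emph{basic operations} on $R$, we mean the
constants from $\sO$, addition, multiplication, the maps
$r\mapsto\alpha\circ r$ for $\alpha\in P$, and the maps $d_{c,\gamma}$.
The uniqueness in (\ref{equ-divided}) implies that all morphisms of
$\catD$ commute with them.

A \emph{term} is a formal expression built from a symbol $e$ and finitely
many symbols for basic operations. The terms form a set, and a term $t$
has a value $t(r)$ at every element $r$ of every deformation. Define $P'$
to be the set of terms, with two terms identified when all their values
agree. The basic operations on terms descend to $P'$, and the maps
\[
\ev_r\colon P'\longrightarrow R,\qquad t\longmapsto t(r),
\]
commute with them.

\begin{lemma}\label{lemma-free}
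$P'$ is a deformation, and it is free on $e$ in $\catD$.
\end{lemma}

\begin{proof}
For each pair of distinct elements of $P'$, choose a map $\ev_r$ that
separates them. These maps embed $P'$ in a product of deformations,
compatibly with the basic operations. Therefore $P'$ is an
$\m$-torsion-free $P$-ring (\ref{sbsc-basic}) in which (\ref{equ-divided})
holds. Write $1=\sum a_ic_i$ with $a_i\in\m$ and $c_i\in\m^{-1}$. Then for
$\gamma\in I$ and $t\in P'$, we have
\[
\gamma\circ t=\sum a_i\,d_{c_i,\gamma}(t)\in\m P'.
\]
So $P'$ is a deformation, by~\ref{lemma-tensor}, and (\ref{equ-divided})
shows that its basic operations as a deformation are those it inherits
from terms. The map $\ev_r$ is a morphism of $\catD$ sending $e$ to $r$.
Any other such morphism also commutes with the basic operations, and hence
sends each term $t$ to $t(r)$.
\end{proof}

\subsection{}\label{pf-main}
\emph{Proof of~\ref{thm-main}.}
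By~\ref{lemma-tensor} and~\ref{lemma-free}, we can apply~\ref{prop-free}
to $\catD$. Thus $P'$ is a plethory, every deformation has a
\emph{standard} $P'$-action $t\circ r=\ev_r(t)$, and all morphisms of
$\catD$ are $P'$-equivariant. In particular, the standard action on
$P'\tn P'$ is the coproduct action of~\ref{sbsc-basic}.

Let $\iota\colon P\to P'$ be the homomorphism
$\alpha\mapsto\alpha\circ e$. For any element $r$ of any deformation, we
have
\[
\iota(\alpha)\circ r=\ev_r(\alpha\circ e)=\alpha\circ r .
\]
Applying this to $P'\tn P'$, we see by~\ref{cor-maps} that $\iota$ is a
map of plethories. The same equation says that the standard action on a
deformation restricts to its given $P$-action.

Conversely, let $R$ be an $\m$-torsion-free $P'$-ring. For each $r\in R$,
the map $\rho_R(r)\colon P'\to R$ is a map of $P'$-rings, hence of
$P$-rings, and it sends $e$ to $r$. Since $I\circ e\subseteq\m P'$, it
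follows that $I\circ r\subseteq\m R$. So $R$ is a deformation, and then
$\rho_R(r)=\ev_r$ by freeness. In other words, the action on $R$ is the
standard one. This proves (1).

Now let $P''$ be as in (2). The maps from $P$ to $P'$ and to $P''$ are
both given by $\alpha\mapsto\alpha\circ e$, so a map of $P$-rings
$j\colon P'\to P''$ is compatible with them if and only if $j(e)=e$. By
freeness, there is exactly one such $j$. The $P''$-ring $P''\tn P''$ is a
deformation, by~\ref{sbsc-basic} and~\ref{lemma-tensor}. For each of its
elements $r$, the map $t\mapsto j(t)\circ r$ is a map of $P$-rings sending
$e$ to $r$, and hence equals $\ev_r$. Therefore $(t,r)\mapsto j(t)\circ r$
is the standard $P'$-action, and $j$ is a map of plethories
by~\ref{cor-maps}. \qed

\subsection{}\label{pf-cor}
\emph{Proof of~\ref{cor-main}.}
By hypothesis, the $P$-action on any deformation extends uniquely to a
$P''$-action, and all morphisms of $\catD$ are $P''$-equivariant. Define
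$j\colon P''\to P'$ by $j(\alpha)=\alpha\circ e$. For any element $r$ of
any deformation, we have
$j(\alpha)\circ r=\ev_r(\alpha\circ e)=\alpha\circ r$. So $j$ is a map of
plethories by~\ref{cor-maps}, and its composite with $P\to P''$ is
$\iota$. Any other map of $P$-plethories induces the same $P''$-action on
$P'$, and evaluation at $e$ shows that it equals $j$.

The image of $j$ is an $\m$-torsion-free $P''$-ring, and hence a
deformation. It is therefore closed under the basic operations of $P'$,
and since it contains $e$, it is all of $P'$. Finally, any map $g$ of
$P''$-rings from $P''$ to an $\m$-torsion-free $P''$-ring factors through
$j$, because $g(\alpha)=\alpha\circ g(e)=\ev_{g(e)}(j(\alpha))$. \qed

\subsection{}
\emph{Remark.}
The same proof amplifies $P$ along any family of quotients $Q_\lambda$,
over rings $\sO/\m_\lambda$, in a single step. One takes $\catD$ to
consist of the $P$-rings that are deformations for every $\lambda$, and
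allows the operations $d_{c,\gamma}$ for every $\lambda$ in the terms.

\subsection{}
\emph{Remark.}
We used terms because $P'$ need not lie between $P$ and a localization of
$P$. For example, let $\sO=\qq[u]$ and $\m=(u)$. Let
$P=\sO[e,\varphi,\varphi\circ\varphi,\dots]$ be the plethory whose rings
are the $\sO$-rings with a ring endomorphism $\varphi$ such that
$\varphi(u)=0$, and map $P$ to $Q=\qq[e]$ by $\varphi\mapsto e$. In a
deformation, we can write $\varphi(r)=r+us$, and so
$\varphi(\varphi(r))=\varphi(r)$. Thus $\iota$ kills the non-torsion
element $\varphi\circ\varphi-\varphi$.

\section{Reconstruction}

The reconstruction theorem is deduced in~\cite{BW} from Beck's theorem. It
also follows from~\ref{prop-free}, by the argument with presentations that
is familiar from the proof of Beck's theorem \cite[VI.7]{MacLane}.

\begin{thm}[{\cite[Introduction]{BW}}]
Suppose $\catC$ has all colimits and $U\colon\catC\to\Ring_\sO$ reflects
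isomorphisms and has adjoints on both sides. Then $\catC$ is equivalent
over $\Ring_\sO$ to $\Ring_T$, for an $\sO$-plethory $T$ that is unique up
to isomorphism.
\end{thm}

\begin{proof}
The left adjoint takes $\sO[e]$ to an object $T$ that is free on $e$, and
$U$ preserves colimits. So~\ref{prop-free} lifts $U$ to a functor
$\Phi\colon\catC\to\Ring_T$, which preserves colimits by~\ref{sbsc-basic}.
Call an object $X$ \emph{good} if $\catC(X,Y)\to\Ring_T(\Phi X,\Phi Y)$ is
bijective for all $Y$. Then $T$ is good, both sides being $U(Y)$, and
colimits of good objects are good.

Every $T$-ring $R$ is the coequalizer of two maps between coproducts of
copies of $T$: map one such coproduct $S$ onto $R$ and another onto
$S\times_RS$. The two maps lift to $\catC$, where their coequalizer is a
good object $X$ with $\Phi X\cong R$. If $R=\Phi Y$, this isomorphism
lifts to a morphism $X\to Y$, which is invertible because $U$ reflects
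isomorphisms. Thus all objects are good, and $\Phi$ is an equivalence.

The plethory $T$ depends only on the equivalence class of $\catC$ over
$\Ring_\sO$. When $\catC=\Ring_P$, it is $P$, by~\ref{cor-maps} applied to
the identity map. This proves uniqueness.
\end{proof}

\section{The classical Witt vectors}

We end by computing the amplification in the example of the introduction.
This recovers \cite[12.2]{BW} without citing Cartier's Dieudonn\'e--Dwork
lemma. The result is Joyal's~\cite{Joyal}, and the congruence we use is
the standard one in the theory of Witt vectors.

\subsection{}
Take $\sO=\zz$ and $\m=p\zz$. Let $P=\zz[e,F,F^{\circ2},\dots]$ be the
plethory whose rings are the rings with an endomorphism $F$, so that
$W_P(A)$ is the product ring $A^\nn$. Map $P$ onto $Q=\ff_p[e]$ by
$F^{\circ n}\mapsto e^{p^n}$. A deformation is then a $p$-torsion-free ring
with a Frobenius lift. Define $\theta_0,\theta_1,\ldots\in P[1/p]$ by
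\begin{equation}\label{equ-ghost}
F^{\circ n}=\sum_{i=0}^n p^i\theta_i^{p^{n-i}} .
\end{equation}
This change of variables is triangular, so the $\theta_n$ are
algebraically independent. Put $\Lambda_p=\zz[\theta_0,\theta_1,\dots]$, a
ring lying between $P$ and $P[1/p]$.

\begin{prop}
The ring $\Lambda_p$ is stable under $F$ and is the free deformation on
$e=\theta_0$. Hence $P'\cong\Lambda_p$.
\end{prop}

\begin{proof}
Put $B_n=\zz[\theta_0,\dots,\theta_n]$. We show by induction on $n$ that
\begin{equation}\label{equ-theta}
\frac{F(\theta_n)-\theta_n^p}{p}-\theta_{n+1}\in B_n .
\end{equation}
Applying $F$ to (\ref{equ-ghost}) and comparing with the same equation for
$n+1$, we get
\[
p^n\big(F(\theta_n)-\theta_n^p-p\theta_{n+1}\big)
=\sum_{i<n}p^i\big((\theta_i^p)^{p^{n-i}}-F(\theta_i)^{p^{n-i}}\big).
\]
For $i<n$, we have $F(\theta_i)\in\theta_i^p+pB_n$ by induction. In any
ring, $x\equiv y\bmod p$ implies
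$x^{p^j}\equiv y^{p^j}\bmod p^{j+1}$. So the right-hand side lies in
$p^{n+1}B_n$, which proves (\ref{equ-theta}).

It follows that $F$ preserves $\Lambda_p$ and agrees with the Frobenius map
on the generators of $\Lambda_p/p\Lambda_p$. So $\Lambda_p$ is a
deformation. Now let $r$ be an element of a deformation $R$. The
$F$-equivariant homomorphism $P\to R$ sending $e$ to $r$ extends uniquely
to a homomorphism $\Lambda_p\to R[1/p]$, and the extension is again
$F$-equivariant. By (\ref{equ-theta}) and induction, it sends every
$\theta_n$ into $R$.
\end{proof}

\subsection{}
The coordinates $\theta_n$ identify the set $W_{P'}(A)$ with $A^\nn$, and
(\ref{equ-ghost}) identifies the homomorphism
$\iota^*\colon W_{P'}(A)\to W_P(A)$ with the ghost map. So $W_{P'}$ is the
functor of $p$-typical Witt vectors. In \cite[2.13]{BW}, the same $P$-ring
$\Lambda_p$ is made a $P$-plethory by means of symmetric functions.
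By~\ref{thm-main}(2), the isomorphism $P'\cong\Lambda_p$ respects that
structure too.

\begin{thebibliography}{99}

\bibitem{AHKN}
B.~Antieau, E.~H\"ubner, D.~Kubrak, and J.~Nuiten.
\newblock Derived plethystic algebra.
\newblock Preprint, arXiv:2610.12839, 2026.

\bibitem{BH}
G.~M. Bergman and A.~O. Hausknecht.
\newblock {\em Co-groups and co-rings in categories of associative rings}.
\newblock Math. Surveys Monogr. 45, American Mathematical Society, 1996.

\bibitem{Birkhoff}
G.~Birkhoff.
\newblock On the structure of abstract algebras.
\newblock {\em Proc. Cambridge Philos. Soc.}, 31:433--454, 1935.

\bibitem{Borger}
J.~Borger.
\newblock The basic geometry of Witt vectors, I: The affine case.
\newblock {\em Algebra Number Theory}, 5(2):231--285, 2011.
\newblock arXiv:0801.1691.

\bibitem{BW}
J.~Borger and B.~Wieland.
\newblock Plethystic algebra.
\newblock {\em Adv. Math.}, 194(2):246--283, 2005.
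\newblock arXiv:math/0407227.

\bibitem{Elliott}
J.~Elliott.
\newblock Birings and plethories of integer-valued polynomials.
\newblock {\em Actes des rencontres du CIRM}, 2(2):53--58, 2010.
\newblock arXiv:1109.3848.

\bibitem{Freyd}
P.~Freyd.
\newblock Algebra valued functors in general and tensor products in
particular.
\newblock {\em Colloq. Math.}, 14:89--106, 1966.

\bibitem{Joyal}
A.~Joyal.
\newblock $\delta$-anneaux et vecteurs de Witt.
\newblock {\em C. R. Math. Rep. Acad. Sci. Canada}, 7(3):177--182, 1985.

\bibitem{MacLane}
S.~Mac~Lane.
\newblock {\em Categories for the working mathematician}.
\newblock Springer-Verlag, second edition, 1998.

\bibitem{SW}
A.~Stacey and S.~Whitehouse.
\newblock The hunting of the Hopf ring.
\newblock {\em Homology Homotopy Appl.}, 11(2):75--132, 2009.
\newblock arXiv:0711.3722.

\bibitem{TW}
D.~O. Tall and G.~C. Wraith.
\newblock Representable functors and operations on rings.
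\newblock {\em Proc. London Math. Soc. (3)}, 20:619--643, 1970.

\end{thebibliography}

\end{document}
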